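\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\LHF}{\mathbf{LH}\mathfrak{F}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cd}{\mathrm{cd}}

\begin{document}

\title{Thin groups, Kropholler's hierarchy, and cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

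\begin{abstract}
We study group actions on finite-dimensional complexes. We prove that,
whenever an abelian group of cardinality $\aleph_{\omega+1}$ acts on a
finite-dimensional contractible complex, some cell stabilizer has cardinality
$\aleph_{\omega+1}$. It follows that an abelian group belongs to Kropholler's class
$\HF$ if and only if it has cardinality at most $\aleph_\omega$. This settles a
problem left open by Dicks, Kropholler, Leary, and Thomas, and shows that
$\HF\neq\LHF$. We also prove in $\ZFC$ two conjectures of Holt, one of which states
that every locally finite group of cardinality $\aleph_n$ has cohomological
dimension $n+1$ in coprime characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to study an infinite group is to let it act on a finite-dimensional
contractible complex and to pass information between the group and the cell
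stabilizers. For uncountable groups, this method meets set-theoretic limits. The
work of Osofsky \cite{osofsky} and Mitchell \cite{mitchell} relates each step from
$\aleph_n$ to $\aleph_{n+1}$ to one homological dimension, so one expects that
groups which are very large and far from free have no useful finite-dimensional
actions.

This expectation can be made precise using a class introduced by Kropholler
\cite{kropholler}. The class $\HF$ is the smallest class of groups that contains the
finite groups and contains every group acting on a finite-dimensional contractible
complex with all cell stabilizers in the class. It is built in a hierarchy of levels
indexed by the ordinals. A group is in $\LHF$ if all of its finitely generated
subgroups are in $\HF$; in particular, every abelian group is in $\LHF$. Earlier
results on the extent of these classes include the following:
\begin{itemize}
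\item (Kropholler \cite{kropholler}) the two classes have the same countable members;
\item (Dicks--Kropholler--Leary--Thomas \cite{dklt}) free abelian groups of rank at
most $\aleph_\omega$ lie in the first few levels of $\HF$;
\item (Januszkiewicz--Kropholler--Leary \cite{jkl}) the levels of $\HF$ with
countable index are all distinct.
\end{itemize}
The work in \cite{dklt} left open whether the free abelian group of rank
$\aleph_{\omega+1}$ belongs to $\HF$. To our knowledge, this problem has remained
open, as has the question of whether $\HF=\LHF$.

The difficulty is that one must allow stabilizers of cardinality $\aleph_\omega$.
These already have infinite cohomological dimension, so the dimension of the group
gives no obstruction. Nor may one assume that every small subgroup fixes a point, as
it would in a classifying space for the family of small subgroups.

Theorem A below resembles a result from combinatorial set theory. Lambie-Hanson and
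Stejskalov\'a \cite[Lemma 2.8]{lhs}, generalizing a theorem of Kurepa, consider trees
whose levels are indexed by an arbitrary directed order $\Lambda$. They show that, if
the levels have size less than $\kappa$ and $\Lambda$ is $\kappa^+$-directed, then the
tree has a cofinal branch. Their proof takes an elementary submodel $M$ that is the
union of a chain of its own elements, and examines the part of the tree inside $M$
from a level above all of $\Lambda\cap M$.

We carry their setting over to groups filtered by $\Lambda$, with conjugacy classes
playing the role of levels. An element beyond $\Lambda\cap M$ moves the part of a
complex inside $M$ off itself, and we use this to lower the dimension by one.
Because $\Lambda$ is arbitrary, the argument can then be repeated with
$\Lambda\cap M$ in its place.

\begin{thma}
Suppose that $\kappa$ is an infinite regular cardinal, $d<\omega$, and $G$ is a group
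whose conjugacy classes all have size less than $\kappa$. Suppose that $G$ is the union
of a $\kappa^{+d}$-directed family $\Lambda$ of subgroups. If $G$ acts on a
contractible complex of dimension at most $d$, and every cell stabilizer is
contained in a member of $\Lambda$, then $G\in\Lambda$.
\end{thma}

From this we obtain our main result.

\begin{thmb}
An abelian group is in $\HF$ if and only if it has cardinality at most
$\aleph_\omega$. In particular, $\HF\neq\LHF$. The least cardinality of a group in
$\LHF\setminus\HF$ is $\aleph_{\omega+1}$.
\end{thmb}

It also follows that $\ZFC$ does not decide whether $(\mathbb R,+)$ is in $\HF$, and
that every soluble group in $\HF$ has cardinality less than $\aleph_{\omega^2}$.

We then turn to locally finite groups, whose conjugacy classes may be large. Suppose
that $G$ is a locally finite group of cardinality $\aleph_n$ and $k$ is a finite field
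in which the order of every element of $G$ is invertible. Holt \cite{holt} (see also
\cite{kt}) conjectured that $\cd_k(G)=n+1$, that $H^{n+1}(G;kG)$ has cardinality
$2^{\aleph_n}$, and that $H^i(G;kG)=0$ for $i\leq n$. Kropholler and Thomas \cite{kt}
obtained consistency results on these conjectures from hypotheses on cardinal
arithmetic. As far as we know, the first two had been proved in $\ZFC$ only in
special cases, such as abelian $G$ or small $n$ (see \cite{dklt,kt}). We prove them
in general. Here a count of cosets in finite subgroups replaces the use of commuting
elements.

\begin{thmc}
Suppose that $n<\omega$, $G$ is a locally finite group of cardinality $\aleph_n$, and
$k$ is a finite or countable field in which the order of every element of $G$ is
invertible. Then $\cd_k(G)=n+1$ and $|H^{n+1}(G;kG)|=2^{\aleph_n}$.
\end{thmc}

We do not address Holt's third conjecture.

Section \ref{filtered} introduces filtered groups and contains the elementary
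submodel argument. Section \ref{background} reviews what we need about complexes. We
prove Theorem A in Section \ref{actions}, Theorem B in Section \ref{hierarchy}, and
Theorem C in Section \ref{locfin}.

We work in $\ZFC$ throughout, and refer to \cite{jech} for set theory and to
\cite{brown} for group cohomology. Actions and modules are on the left.

\section{Filtered groups}\label{filtered}

A partial order is \emph{$\kappa$-directed} if each of its subsets of size less than
$\kappa$ has an upper bound, and \emph{directed} if it is $\aleph_0$-directed.

\begin{definition}
Suppose that $\Lambda$ is a directed partial order and $G$ is a group.
\begin{enumerate}
\item A \emph{$\Lambda$-filtration} of $G$ is a sequence
$\langle G_u\mid u\in\Lambda\rangle$ of subgroups with union $G$ such that
$G_u\leq G_v$ whenever $u\leq_\Lambda v$.
\item Given such a filtration, a subgroup of $G$ is \emph{bounded} if it is contained
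in some $G_u$. In particular, $G$ is bounded if and only if $G=G_u$ for some $u$.
\item $G$ is \emph{$\kappa$-thin} if all of its conjugacy classes have size less than
$\kappa$.
\end{enumerate}
\end{definition}

Abelian groups are $\aleph_0$-thin, and subgroups of $\kappa$-thin groups are
$\kappa$-thin.

\begin{proposition}\label{index}
Suppose that $\kappa$ is infinite, $\Lambda$ is $\kappa$-directed, and $G$ is a
$\Lambda$-filtered group with a bounded subgroup of index less than $\kappa$. Then $G$
is bounded.
\end{proposition}

\begin{proof}
A single $G_u$ contains both the subgroup and a set of coset representatives.
\end{proof}

In the next lemma, the choices of $M$ and $v$ are as in the proof of
\cite[Lemma 2.8]{lhs}.

\begin{lemma}\label{model}
Suppose that $\kappa\leq\mu$ are infinite regular cardinals, $\Lambda$ is
$\mu^+$-directed, and $G$ is an unbounded, $\kappa$-thin, $\Lambda$-filtered group.
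Let $\theta$ be a sufficiently large regular cardinal, and let $a\in H(\theta)$. Then
there are $M\prec H(\theta)$ with $a\in M$, a subgroup $H\leq G\cap M$, and $g\in G$
such that, letting $\Lambda':=\Lambda\cap M$, the following hold.
\begin{enumerate}
\item $\Lambda'$ is $\mu$-directed, and $\langle G_u\cap H\mid u\in\Lambda'\rangle$ is
a filtration of $H$ in which $H$ is unbounded.
\item $g$ commutes with every element of $H$.
\item Suppose that $\Omega$ is a $G$-set with bounded stabilizers, that $\Omega$ and
the action are in $M$, and that $\sigma\in\Omega\cap M$. Then
$\Stab_G(\sigma)\leq G_u$ for some $u\in\Lambda'$, and $g\sigma\notin M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the union of a $\subseteq$-increasing sequence
$\langle M_\eta\mid\eta<\mu\rangle$ of elementary submodels of $H(\theta)$ of size
$\mu$, where $M_\eta\in M_{\eta+1}$ for all $\eta<\mu$, and where $a$, $\Lambda$, $G$,
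and the filtration are elements of $M_0$. Each set $\Lambda\cap M_\eta$ belongs to $M$
and has an upper bound in $\Lambda$, so it has one in $\Lambda'$. As $\mu$ is regular,
$\Lambda'$ is therefore $\mu$-directed.

By elementarity, $G\cap M$ is a subgroup of $G$, each of its elements lies in $G_u$ for
some $u\in\Lambda'$, and it is not contained in $G_u$ for any $u\in\Lambda'$. Thus
$G\cap M$ is an unbounded $\Lambda'$-filtered group.

Since $|\Lambda'|\leq\mu$, we can fix an upper bound $v\in\Lambda$ for $\Lambda'$.
Choose $g\in G\setminus G_v$, and let
\[
H:=\{h\in G\cap M\mid hg=gh\}.
\]
The conjugacy class of $g$ has size less than $\kappa$, so $H$ has index less than
$\kappa$ in $G\cap M$. By Proposition \ref{index}, $H$ is unbounded with respect to
$\Lambda'$. This proves (1) and (2).

Let $\Omega$ and $\sigma$ be as in (3). The first assertion holds by elementarity.
Suppose that $g\sigma\in M$. Again by elementarity, there is $h\in G\cap M$ with
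$h\sigma=g\sigma$. Then $g\in h\,\Stab_G(\sigma)\subseteq G_v$, contrary to the choice
of $g$.
\end{proof}

\section{Background on complexes}\label{background}

By a \emph{$G$-complex}, or an action of $G$ on a complex, we mean a $G$-CW complex.
Thus $G$ permutes the cells, and the stabilizer of a cell fixes it pointwise.

Fix a nonzero commutative ring $R$. The \emph{standard resolution} $P(G)$ has
$P_j(G):=R[G^{j+1}]$, with the diagonal action, the differential
\[
\partial(g_0,\ldots,g_j):=\sum_{i\leq j}(-1)^i(g_0,\ldots,\widehat{g_i},\ldots,g_j),
\]
and the augmentation $\varepsilon(g_0):=1$. It is a free resolution of the trivial
$RG$-module $R$. If $H\leq G$, then $P(H)\subseteq P(G)$.

\begin{definition}
A \emph{permutation complex} for $G$ is a chain complex $C$ of $RG$-modules
$C_j=R[\Omega_j]$, for $j<\omega$, such that each $\Omega_j$ is a $G$-set and the map
$\varepsilon:C_0\to R$ sending every element of $\Omega_0$ to $1$ satisfies
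$\varepsilon\partial=0$. We call the elements of the sets $\Omega_j$ \emph{cells}.

A \emph{section} of $C$ is a $G$-equivariant chain map $\phi:P(G)\to C$ such that
$\varepsilon\phi=\varepsilon$. It has \emph{length at most $d$} if it vanishes on
$P_j(G)$ for all $j>d$.
\end{definition}

\begin{proposition}\label{section}
Suppose that $X$ is an $R$-acyclic $G$-complex of dimension at most $d$. Then its
cellular chain complex is a permutation complex with a section of length at most $d$.
\end{proposition}

\begin{proof}
Orient the cells equivariantly. Since $P(G)$ consists of free modules and the
augmented chain complex of $X$ is exact, the identity on $R$ lifts to a section. This
section vanishes in degrees above $d$ because its target does.
\end{proof}

The next proposition is known; the construction is that of \cite{dklt} and
\cite{lw}. We give the argument for the reader's convenience.

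\begin{proposition}\label{upper}
Every group $G$ of cardinality at most $\aleph_n$ acts on a contractible complex of
dimension at most $n+1$ in such a way that each stabilizer is contained in a finitely
generated subgroup.
\end{proposition}

\begin{proof}
Let $\mathcal F(G)$ be the family of subgroups of finitely generated subgroups of $G$.
Call a $G$-complex $X$ \emph{universal} if its stabilizers are in $\mathcal F(G)$ and
$X^F$ is contractible for all $F\in\mathcal F(G)$. By obstruction theory, every
$G$-complex with stabilizers in $\mathcal F(G)$ has a cellular $G$-map to such an $X$,
unique up to $G$-homotopy. We show by induction on $n$ that every group generated by
fewer than $\aleph_n$ elements has a universal complex of dimension at most $n$. For
$n=0$, a point will do.

Suppose that $G$ is generated by at most $\aleph_n$ elements. Take a continuous
increasing chain $\langle G_\alpha\mid\alpha\leq\omega_n\rangle$ with
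$G_{\omega_n}=G$ such that, for $\alpha<\omega_n$, the group $G_\alpha$ is generated by
fewer than $\aleph_n$ elements. Let $E_\alpha$ be a universal $G_\alpha$-complex of
dimension at most $n$. We build an increasing sequence of universal
$G_\alpha$-complexes $X_\alpha$ of dimension at most $n+1$. Let $X_0:=E_0$, and let
$X_{\alpha+1}$ be the double mapping cylinder of
\[
G_{\alpha+1}\times_{G_\alpha}X_\alpha\longleftarrow
G_{\alpha+1}\times_{G_\alpha}E_\alpha\longrightarrow E_{\alpha+1}.
\]
The left arrow is induced by a $G_\alpha$-homotopy equivalence, so $X_{\alpha+1}$ is
equivariantly homotopy equivalent to $E_{\alpha+1}$. The cells of $X_\alpha$ keep
their stabilizers. At a limit $\beta$, take the union. Each
$F\in\mathcal F(G_\beta)$ is in $\mathcal F(G_\alpha)$ for all large $\alpha<\beta$,
so $X_\beta^F$ is an increasing union of contractible subcomplexes and is
contractible. The complex $X_{\omega_n}$ is as required.
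\end{proof}

\section{Actions of thin groups}\label{actions}

We now prove an algebraic form of Theorem A. It concerns sections rather than acyclic
complexes, since it is the length of a section that drops in the induction. The
operator $D$ in the proof is a chain-level version of a classical device from
dimension theory, that of passing to a partition between opposite faces of a cube.
Induction along decreasing cofinalities also appears in Mitchell's theorem
\cite{mitchell}.

\begin{theorem}\label{main}
Suppose that $\kappa$ is an infinite regular cardinal, $d<\omega$, and
\begin{enumerate}
\item $\Lambda$ is $\kappa^{+d}$-directed;
\item $G$ is a $\kappa$-thin, $\Lambda$-filtered group;
\item $C$ is a permutation complex for $G$ whose cells have bounded stabilizers;
\item $C$ has a section $\phi$ of length at most $d$.
\end{enumerate}
Then $G$ is bounded.
\end{theorem}

\begin{proof}
We argue by induction on $d$, for all $\Lambda$, $G$, and $C$ simultaneously.

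Suppose first that $d=0$, and let $c:=\phi(1)\in C_0$. Since $\varepsilon(c)=1$, we
have $c\neq0$. For all $g\in G$, we have $gc-c=\partial\phi(1,g)=0$. The support of
$c$ is thus a nonempty finite invariant set of cells, so some cell has a stabilizer of
finite index. By Proposition \ref{index}, $G$ is bounded.

Now let $d>0$, and suppose toward a contradiction that $G$ is unbounded. Let
$\Omega$ be the $G$-set of all cells of $C$. Apply Lemma \ref{model} with
$\mu:=\kappa^{+(d-1)}$ and $a:=(\Omega,C,\phi)$ to obtain $M$, $\Lambda'$, $H$, and
$g$. Let $C'\subseteq C$ be the $R$-span of $\Omega\cap M$.

Every finite set that belongs to $M$ is a subset of $M$. Applying this to supports of
chains, we see that
\[
\partial C'\subseteq C'\qquad\text{and}\qquad\phi[P(H)]\subseteq C'.
\]
The set $\Omega\cap M$ is $H$-invariant, so $C'$ is a permutation complex for $H$. By
clause (3) of Lemma \ref{model}, its stabilizers are bounded with respect to
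$\Lambda'$. We will construct a section of $C'$ of length at most $d-1$.

Let $\pi:C\to C'$ be the $R$-linear map that fixes the cells in $M$ and sends all
other cells to $0$. It is $H$-equivariant, though it need not be a chain map. For
$j<\omega$, define the $H$-equivariant map
\[
D:=\partial\pi-\pi\partial:C_{j+1}\to C'_j.
\]
On chains of degree at least $2$, we have
$\partial D=-\partial\pi\partial=-D\partial$.

\begin{claim}\label{vanish}
$\pi$ vanishes on $gC'$, and $D$ vanishes on both $C'$ and $gC'$.
\end{claim}

\begin{proof}
The first assertion follows from clause (3) of Lemma \ref{model}. Both $C'$ and $gC'$
are closed under $\partial$. Since $\pi$ is the identity on the former and zero on the
latter, it commutes with $\partial$ on each.
\end{proof}

Next, let $T:P_j(H)\to P_{j+1}(G)$ be the prism operator
\[
T(h_0,\ldots,h_j):=\sum_{i\leq j}(-1)^i(h_0,\ldots,h_i,gh_i,\ldots,gh_j).
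\]
It satisfies the usual identity $\partial Tx+T\partial x=gx-x$, where
$\partial x=0$ in degree $0$. Since $g$ commutes with $H$, the map $T$ is
$H$-equivariant. Let
\[
\psi:=D\phi T:P_j(H)\to C'_j.
\]

\begin{claim}
$\psi$ is a section of $C'$ of length at most $d-1$.
\end{claim}

\begin{proof}
The map $\psi$ is a composition of $H$-equivariant maps. If $j\geq1$ and
$x\in P_j(H)$, then
\[
\partial\psi x=-D\phi\,\partial Tx
=-D(g\phi x)+D(\phi x)+D\phi T\partial x=\psi\partial x,
\]
where the last equality holds by Claim \ref{vanish}, as $\phi x\in C'$. Thus $\psi$
is a chain map.

For $h\in H$, we have $T(h)=(h,gh)$. Using $\varepsilon\partial=0$ and Claim
\ref{vanish}, we get
\[
\varepsilon\psi(h)=-\varepsilon\pi\partial\phi(h,gh)
=-\varepsilon\pi\bigl(g\phi(h)-\phi(h)\bigr)=\varepsilon\phi(h)=1.
\]
Finally, if $j>d-1$, then $\phi$ vanishes on $P_{j+1}(G)$, so $\psi$ vanishes on
$P_j(H)$.
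\end{proof}

The group $H$ is $\kappa$-thin and $\Lambda'$ is $\kappa^{+(d-1)}$-directed, so the
induction hypothesis shows that $H$ is bounded with respect to $\Lambda'$. This
contradicts clause (1) of Lemma \ref{model}.
\end{proof}

Theorem A follows from Theorem \ref{main} and Proposition \ref{section}, even with
``$R$-acyclic'' in place of ``contractible''. We will use the following special case.

\begin{corollary}\label{large}
Suppose that $\kappa$ is an infinite regular cardinal, $d<\omega$, and
$\lambda\geq\kappa^{+d}$ is regular and uncountable. If a $\kappa$-thin group $G$ of
cardinality $\lambda$ acts on an $R$-acyclic complex of dimension at most $d$, then
some cell stabilizer has cardinality $\lambda$.
\end{corollary}

\begin{proof}
Filter $G$ by its subgroups of cardinality less than $\lambda$. This family is
$\lambda$-directed and $G$ is unbounded, so some stabilizer is unbounded.
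\end{proof}

\begin{remark}
Thinness cannot be dropped from Theorem A, since every free group acts freely on a
tree. For $\kappa=\aleph_0$, the amount of directedness is optimal. Indeed, the free
abelian group of rank $\aleph_n$ is the union of an $\aleph_n$-directed family of
proper subgroups, and Proposition \ref{upper} provides an action with bounded
stabilizers in dimension $n+1$.
\end{remark}

\section{Kropholler's hierarchy}\label{hierarchy}

We use the following from \cite{kropholler}. The assertion about linear groups is
needed only in Corollary \ref{reals}.

\begin{fact}\label{hf}
$\HF$ is closed under taking subgroups. It contains all finitely generated abelian
groups and all finitely generated linear groups of characteristic $0$.
\end{fact}

\begin{theorem}\label{bound}
Suppose that $\kappa$ is an infinite regular cardinal. Then every $\kappa$-thin group
in $\HF$ has cardinality at most $\kappa^{+\omega}$.
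\end{theorem}

\begin{proof}
Let $\lambda:=\kappa^{+\omega+1}$, and let $\mathfrak Y$ be the class of groups that
have no $\kappa$-thin subgroup of cardinality $\lambda$. All finite groups are in
$\mathfrak Y$. Suppose that $G$ acts on a finite-dimensional contractible complex with
stabilizers in $\mathfrak Y$. If $A\leq G$ were $\kappa$-thin of cardinality
$\lambda$, then Corollary \ref{large} would give a cell $\sigma$ with
$|A\cap\Stab_G(\sigma)|=\lambda$, although $\Stab_G(\sigma)\in\mathfrak Y$. Hence
$G\in\mathfrak Y$.

By the minimality of $\HF$, we have $\HF\subseteq\mathfrak Y$. A $\kappa$-thin group
of cardinality at least $\lambda$ has a $\kappa$-thin subgroup of cardinality exactly
$\lambda$, so it is not in $\HF$.
\end{proof}

\begin{proposition}\label{small}
Every group $G\in\LHF$ of cardinality at most $\aleph_\omega$ is in $\HF$.
\end{proposition}

\begin{proof}
If $|G|<\aleph_\omega$, apply Proposition \ref{upper} and Fact \ref{hf}. Otherwise,
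$G$ is the union of an increasing sequence $\langle G_n\mid n<\omega\rangle$ of
subgroups of smaller cardinality, each of which is therefore in $\HF$. Form a tree
with vertex set $\coprod_n G/G_n$ by joining $xG_n$ to $xG_{n+1}$. Then $G$ acts on
this tree, and every stabilizer is conjugate to some $G_n$.
\end{proof}

Theorem B follows at once. Every abelian group is in $\LHF$, so those of cardinality at
most $\aleph_\omega$ are in $\HF$ by Proposition \ref{small}. The others are not, by
Theorem \ref{bound} with $\kappa=\aleph_0$. Proposition \ref{small} also shows that no
group of cardinality less than $\aleph_{\omega+1}$ separates the two classes.

We record two further consequences.

\begin{corollary}\label{reals}
Let $G$ be $(\mathbb R,+)$ or $\mathrm{GL}_n(\mathbb C)$, where $n\geq1$. Then
$G\in\HF$ if and only if $2^{\aleph_0}<\aleph_\omega$. Hence, if $\ZFC$ is consistent,
then the statement ``$G\in\HF$'' is independent of it.
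\end{corollary}

\begin{proof}
The group $G$ is in $\LHF$, has cardinality $2^{\aleph_0}$, and has an abelian
subgroup of that cardinality. By Theorem B and Fact \ref{hf}, $G\in\HF$ if and only
if $2^{\aleph_0}\leq\aleph_\omega$. K\"onig's theorem excludes equality. Both
$2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}=\aleph_{\omega+1}$ are consistent relative
to $\ZFC$.
\end{proof}

\begin{corollary}
If $G\in\HF$ is soluble of derived length at most $\ell$, then
$|G|\leq\aleph_{\omega\cdot\ell}$.
\end{corollary}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. If $G$ has derived length
at most $\ell+1$, then $|[G,G]|\leq\aleph_{\omega\cdot\ell}$. Every conjugacy class
lies in a coset of $[G,G]$, so Theorem \ref{bound} applies with
$\kappa=\aleph_{\omega\cdot\ell+1}$.
\end{proof}

We do not know whether this bound is optimal for $\ell\geq2$.

\section{Locally finite groups and Holt's conjectures}\label{locfin}

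For this section, fix a finite or countable field $k$ and take $R=k$. All groups are
assumed to be locally finite, with the orders of their elements invertible in $k$.
Then $kG$ is a directed union of semisimple algebras, so it is von Neumann regular. In
particular, each of its finitely generated left ideals is generated by an idempotent.

\begin{fact}[Osofsky \cite{osofsky}]\label{gldim}
A von Neumann regular ring in which every left ideal is generated by at most
$\aleph_m$ elements has left global dimension at most $m+1$.
\end{fact}

As in Section \ref{actions}, we descend one cardinal at a time. Each step now
introduces an additional subgroup, so we work with cohomology relative to a finite
sequence of subgroups.

\subsection{Relative cohomology}

\begin{definition}
Suppose that $r<\omega$ and $\vec L=(L_1,\ldots,L_r)$ is a sequence of subgroups of
$G$. For $I\subseteq\{1,\ldots,r\}$, let $L_I:=\bigcap_{i\in I}L_i$, where
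$L_\emptyset:=G$. Let
\[
K:=L_{\{1,\ldots,r\}}\qquad\text{and}\qquad
K_i:=L_{\{1,\ldots,r\}\setminus\{i\}}.
\]
\begin{enumerate}
\item We call $K$ the \emph{base} of $\vec L$, and say that $\vec L$ is \emph{thick}
if $[K_i:K]$ is infinite for all $1\leq i\leq r$.
\item $P(G,\vec L)$ is the quotient of $P(G)$ by the span of the tuples that lie in a
single left coset of some $L_i$. It is a complex of free $kG$-modules.
\item For a $kG$-module $W$, we let $H^j(G,\vec L;W)$ denote the cohomology of
$\Hom_{kG}(P(G,\vec L),W)$.
\end{enumerate}
\end{definition}

A $j$-cochain of $(G,\vec L)$ is thus an equivariant function $G^{j+1}\to W$ that
vanishes on each $L_i^{j+1}$. The empty sequence is thick, has base $G$, and gives
ordinary group cohomology.

\begin{lemma}\label{module}
Let $\vec L=(L_1,\ldots,L_r)$ have base $K$. There is a $kG$-module $N$ such that
\begin{enumerate}
\item $H^{r+i}(G,\vec L;W)\cong\Ext^i_{kG}(N,W)$ for all $i\geq1$ and all $W$;
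\item if $\vec L$ is thick, then some nonzero submodule of $k[G/K]$ embeds in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^I\subseteq P(G)$ be the span of the tuples that lie in a single left coset of
$L_I$. This is a resolution of $k[G/L_I]$. Taking alternating sums of inclusions, we
obtain a sequence of complexes
\[
0\to\bigoplus_{|I|=r}P^I\to\cdots\to\bigoplus_{|I|=1}P^I\to P^\emptyset
\to P(G,\vec L)\to0.
\]
This sequence is exact, as can be checked one tuple at a time. Indeed, let $I(x)$ be
the set of $i$ such that the tuple $x$ lies in a single coset of $L_i$. Then
$x\in P^I$ if and only if $I\subseteq I(x)$. If $I(x)\neq\emptyset$, then $x$
contributes the augmented chain complex of the simplex on $I(x)$. Otherwise it
contributes an isomorphism between the last two terms.

It follows that $P(G,\vec L)$ has the same homology as the complex having
$\bigoplus_{|I|=j}k[G/L_I]$ in degree $j$. This homology vanishes in degrees above
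$r$, and in degree $r$ it is
\[
Z:=\ker\Bigl(k[G/K]\to\bigoplus_{i=1}^r k[G/K_i]\Bigr).
\]
Let $N:=P_r(G,\vec L)/\partial P_{r+1}(G,\vec L)$. Then $Z$ embeds in $N$. Moreover,
the terms of $P(G,\vec L)$ of degree at least $r$ form a free resolution of $N$, which
proves (1).

For (2), choose a finite subgroup $F\leq G$ such that $[F\cap K_i:F\cap K]>r$ for all
$i$. The map defining $Z$ sends $k[FK/K]$ into $\bigoplus_i k[FK_i/K_i]$. Comparing
dimensions, we have
\[
\sum_{i=1}^r[F:F\cap K_i]\leq\frac{r}{r+1}[F:F\cap K]<[F:F\cap K],
\]
so $Z\neq0$.
\end{proof}

\begin{corollary}\label{top}
If $|G|\leq\aleph_m$ and $\vec L$ has length $r$, then $H^j(G,\vec L;W)=0$ for all
$j>r+m+1$ and all $W$.
\end{corollary}

\begin{proof}
Combine clause (1) of Lemma \ref{module} with Fact \ref{gldim}.
\end{proof}

\subsection{Nonvanishing in the top degree}

We now show that the bound in Corollary \ref{top} is attained. The use of stationary
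sets in the inductive step follows a familiar method for producing nonzero $\Ext$
groups (cf.\ \cite{em}).

\begin{theorem}\label{nonvanishing}
Suppose that $\vec L=(L_1,\ldots,L_r)$ is a thick sequence of subgroups of $G$ with
base $K$, and that $|G|=|K|=\aleph_m$, where $m<\omega$. Then
\[
|H^{r+m+1}(G,\vec L;kG)|=2^{\aleph_m}.
\]
\end{theorem}

\begin{proof}
There are at most $2^{\aleph_m}$ cochains, so only the lower bound needs proof. We
argue by induction on $m$, for all $r$ simultaneously.

Suppose first that $m=0$. Let $N$ be given by Lemma \ref{module}, and fix a nonzero
$z\in k[G/K]$ such that $kGz$ embeds in $N$. Let $J$ be the annihilator of $z$ in
$kG$.

\begin{claim}
The left ideal $J$ is not finitely generated.
\end{claim}

\begin{proof}
Otherwise, $J=kGe$ for an idempotent $e\neq1$, and $z\mapsto1-e$ defines an
isomorphism $kGz\cong kG(1-e)$. Fix a finite subgroup $F_0$ such that $e\in kF_0$ and
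$z\in k[F_0K/K]$. Since $K$ is infinite, there is a finite subgroup $F\geq F_0$ with
$|F\cap K|>|F_0|$. The translates of $1-e$ by representatives of $F/F_0$ have disjoint
supports, so
\[
[F:F_0]\leq\dim_k kF(1-e)=\dim_k kFz\leq[F:F\cap K].
\]
This contradicts the choice of $F$.
\end{proof}

Since $kG$ is countable, $J$ is the union of a strictly increasing $\omega$-sequence of
finitely generated left ideals. Each is a direct summand of $kG$, and hence of the
next. Thus $J$ is a direct sum of infinitely many nonzero left ideals, and the
projections onto partial sums give $2^{\aleph_0}$ elements of $\Hom_{kG}(J,kG)$. The
group $\Ext^1_{kG}(kG/J,kG)$ is the quotient of $\Hom_{kG}(J,kG)$ by a countable
subgroup, so it has at least $2^{\aleph_0}$ elements. By Fact \ref{gldim}, the
restriction map
\[
H^{r+1}(G,\vec L;kG)\cong\Ext^1_{kG}(N,kG)\to\Ext^1_{kG}(kG/J,kG)
\]
is surjective. This completes the case $m=0$.

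Now let $m>0$ and $d:=r+m+1$. Write $G$ as the union of a continuous increasing chain
$\langle G_\alpha\mid\alpha<\omega_m\rangle$ of subgroups of cardinality
$\aleph_{m-1}$ such that
\begin{itemize}
\item $|K\cap G_0|=\aleph_{m-1}$;
\item $[K_i\cap G_0:K\cap G_0]$ is infinite for all $1\leq i\leq r$;
\item $[K\cap G_{\alpha+1}:K\cap G_\alpha]$ is infinite for all $\alpha<\omega_m$.
\end{itemize}
This is possible because $\vec L$ is thick and $|K|=\aleph_m$. Let
\[
\vec L^\alpha:=(L_1\cap G_\alpha,\ldots,L_r\cap G_\alpha)
\qquad\text{and}\qquad
\vec Q^\alpha:=(\vec L^{\alpha+1},G_\alpha).
\]
Then $\vec Q^\alpha$ is a sequence of $r+1$ subgroups of $G_{\alpha+1}$ with base
$K\cap G_\alpha$. The intersections of all but one of its terms are the groups
$K_i\cap G_\alpha$ and $K\cap G_{\alpha+1}$, so it is thick. Since
$d=(r+1)+(m-1)+1$, the induction hypothesis gives a $d$-cocycle $b_\alpha$ of
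$(G_{\alpha+1},\vec Q^\alpha)$, with values in $kG_{\alpha+1}$, whose class in
$H^d(G_{\alpha+1},\vec Q^\alpha;kG_{\alpha+1})$ is nonzero.

\begin{claim}\label{extend}
Every $d$-cocycle $c$ of $(G_\alpha,\vec L^\alpha)$ with values in $kG_{\alpha+1}$
extends to a $d$-cocycle of $(G_{\alpha+1},\vec L^{\alpha+1})$ with values in
$kG_{\alpha+1}$.
\end{claim}

\begin{proof}
Extend $c$ equivariantly to the tuples that lie in a single coset of $G_\alpha$, and
by zero to the remaining tuples. The result $\bar c$ vanishes on tuples from
$L_i\cap G_{\alpha+1}$, as one sees by translating the first entry to $1$. It is
therefore a cochain of $(G_{\alpha+1},\vec L^{\alpha+1})$. Its coboundary
$\delta\bar c$ vanishes on tuples from $G_\alpha$, so it is a $(d+1)$-cocycle of
$(G_{\alpha+1},\vec Q^\alpha)$. By Corollary \ref{top}, $\delta\bar c=\delta w$ for
some cochain $w$ of $(G_{\alpha+1},\vec Q^\alpha)$. Then $\bar c-w$ is as required.
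\end{proof}

For each $\alpha<\omega_m$, fix $t_\alpha\in G_{\alpha+2}\setminus G_{\alpha+1}$.
Given $S\subseteq\omega_m$, we recursively construct $d$-cocycles $c_\alpha$ of
$(G_\alpha,\vec L^\alpha)$ with values in $kG_{\alpha+1}$, each extending the earlier
ones. Let $c_0:=0$, and take unions at limit stages. Given $c_\alpha$, let $c'_\alpha$
be an extension as in Claim \ref{extend}, and set
\[
c_{\alpha+1}:=\begin{cases}
c'_\alpha+b_\alpha t_\alpha&\text{if }\alpha\in S,\\
c'_\alpha&\text{if }\alpha\notin S.
\end{cases}
\]
Here $b_\alpha t_\alpha$ is the cocycle obtained by multiplying the values of
$b_\alpha$ on the right by $t_\alpha$. It takes values in $kG_{\alpha+2}$ and vanishes
on tuples from $G_\alpha$, so our requirements are maintained. The union $c^S$ of all
the $c_\alpha$ is a $d$-cocycle of $(G,\vec L)$ with values in $kG$.

\begin{claim}
If $S\setminus S'$ is stationary, then $c^S$ and $c^{S'}$ are not cohomologous.
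\end{claim}

\begin{proof}
Suppose that $c^S-c^{S'}=\delta f$, where $f$ is a $(d-1)$-cochain of $(G,\vec L)$.
For a club of $\alpha<\omega_m$, we have $f[G_\alpha^d]\subseteq kG_\alpha$. Fix such
an $\alpha$ in $S\setminus S'$. Let $p:kG\to kG_{\alpha+1}$ be the $k$-linear map that
sends $xt_\alpha$ to $x$ for $x\in G_{\alpha+1}$ and sends all other group elements to
$0$. It is a map of left $kG_{\alpha+1}$-modules, and it vanishes on $kG_{\alpha+1}$.

On tuples from $G_{\alpha+1}$, the construction gives $p\circ c^S=b_\alpha$ and
$p\circ c^{S'}=0$. Moreover, $p\circ f$ vanishes on tuples from $G_\alpha$. The
restriction of $p\circ f$ to tuples from $G_{\alpha+1}$ is therefore a cochain of
$(G_{\alpha+1},\vec Q^\alpha)$ with coboundary $b_\alpha$. This contradicts the choice
of $b_\alpha$.
\end{proof}

Finally, partition $\omega_m$ into $\aleph_m$ stationary sets. As $S$ ranges over the
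unions of pieces of this partition, the cocycles $c^S$ represent $2^{\aleph_m}$
distinct classes.
\end{proof}

Theorem C is the case $r=0$ of Corollary \ref{top} and Theorem \ref{nonvanishing}. It
shows that the complexes constructed in \cite{dklt} always have the least possible
dimension.

\begin{corollary}
Let $G$ be any locally finite group. If $|G|=\aleph_n$, then the least dimension of a
contractible $G$-complex with finite stabilizers is $n+1$. If
$|G|\geq\aleph_\omega$, then there is no such complex of finite dimension.
\end{corollary}

\begin{proof}
The rational chain complex of such a complex is a projective resolution of
$\mathbb Q$ over $\mathbb QG$. The first assertion therefore follows from Theorem C
with $k=\mathbb Q$ and Proposition \ref{upper}. For the second, restrict the action to
a subgroup of cardinality $\aleph_n$ for each $n<\omega$.
\end{proof}

\begin{thebibliography}{99}

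\bibitem{brown}
Kenneth S. Brown.
\newblock {\em Cohomology of groups}.
\newblock Graduate Texts in Mathematics 87. Springer, 1982.

\bibitem{dklt}
Warren Dicks, Peter H. Kropholler, Ian J. Leary, and Simon Thomas.
\newblock Classifying spaces for proper actions of locally finite groups.
\newblock {\em J. Group Theory}, 5:453--480, 2002.

\bibitem{em}
Paul C. Eklof and Alan H. Mekler.
\newblock {\em Almost free modules: set-theoretic methods}.
\newblock North-Holland, revised edition, 2002.

\bibitem{holt}
Derek F. Holt.
\newblock Uncountable locally finite groups have one end.
\newblock {\em Bull. London Math. Soc.}, 13:557--560, 1981.

\bibitem{jkl}
Tadeusz Januszkiewicz, Peter H. Kropholler, and Ian J. Leary.
\newblock Groups possessing extensive hierarchical decompositions.
\newblock {\em Bull. London Math. Soc.}, 42:896--904, 2010.

\bibitem{jech}
Thomas Jech.
\newblock {\em Set theory}.
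\newblock Springer, third millennium edition, 2003.

\bibitem{kropholler}
Peter H. Kropholler.
\newblock On groups of type $(FP)_\infty$.
\newblock {\em J. Pure Appl. Algebra}, 90:55--67, 1993.

\bibitem{kt}
Peter H. Kropholler and Simon Thomas.
\newblock The consistency of Holt's conjectures on cohomological dimension of locally
finite groups.
\newblock {\em J. London Math. Soc. (2)}, 55:76--86, 1997.

\bibitem{lhs}
Chris Lambie-Hanson and \v{S}\'arka Stejskalov\'a.
\newblock Strong tree properties, Kurepa trees, and guessing models.
\newblock {\em Monatsh. Math.}, 2024. Numbering refers to the arXiv version.

\bibitem{lw}
Wolfgang L\"uck and Michael Weiermann.
\newblock On the classifying space of the family of virtually cyclic subgroups.
\newblock {\em Pure Appl. Math. Q.}, 8:497--555, 2012.

\bibitem{mitchell}
Barry Mitchell.
\newblock The cohomological dimension of a directed set.
\newblock {\em Canad. J. Math.}, 25:233--238, 1973.

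\bibitem{osofsky}
Barbara L. Osofsky.
\newblock Upper bounds on homological dimensions.
\newblock {\em Nagoya Math. J.}, 32:315--322, 1968.

\end{thebibliography}

\end{document}
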